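\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\title{A Lyapunov centre theorem for semisimple resonances\\ of arbitrary order and signature}
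\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lyapunov centre theorem for a finite- or infinite-dimensional Hamiltonian system in which $n\geq2$ pairs of imaginary eigenvalues pass through a semisimple $k_1:\cdots:k_n$ resonance, with distinct speeds, as one detuning parameter varies. We assume neither reversibility, nor definiteness, nor any nondegeneracy of the nonlinearity. Periodic solutions in which at least two modes have comparable amplitudes bifurcate from the origin unless $n$ is odd and the Krein signs, ordered by speed, alternate. They include either a two-parameter family with prescribed momenta or a degenerate continuum with zero momentum and energy. This extends a theorem of Ahmad, Groves and Nilsson on reversible $1:\pm1$ resonances.

The condition on the Krein signs is optimal: for each excluded sequence we construct a system from which no such solutions bifurcate. We also determine exactly for which sequences the degenerate alternative can be omitted.
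\end{abstract}

\section{Introduction}

\subsection{Resonant Hamiltonian systems}

Each pair $\pm\ii\kappa$ of nonzero imaginary eigenvalues of a real matrix $L$ gives rise to periodic solutions of $\dot v=Lv$. According to the \emph{Lyapunov centre theorem} they persist in a Hamiltonian system $\dot v=Lv+N(v)$ if $\ii\kappa$ is simple and none of its integer multiples, other than $\pm\ii\kappa$, is an eigenvalue. Infinite-dimensional versions are given by Kielh\"ofer \cite{Ki} and by Iooss \cite{Io}, who permits continuous spectrum at the origin.

Ahmad, Groves \& Nilsson \cite[Theorem 1.2]{AGN} relaxed the first condition. They study a Hamiltonian equation
\begin{equation}\label{eq:main}
v_t=L^{\mu_1}v+N^{\mu_1}(v)
\end{equation}
in which two pairs of eigenvalues cross transversally and semisimply at $\pm\ii\kappa$ when $\mu_1=0$. Assuming that the system is reversible and that no higher multiple of $\ii\kappa$ lies in the spectrum, they obtain a two-parameter branch of periodic solutions. The interest lies in \emph{mixed} solutions, to which both modes contribute. Families dominated by one mode are already predicted by the classical theorem at $\mu_1\neq0$, whereas the three-dimensional hydroelastic waves sought in \cite{AGN} require two modes.

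In this article we remove both assumptions. Any number $n$ of eigenvalues may take part in the resonance, at arbitrary multiples of $\ii\kappa$, provided that they cross it with distinct speeds. We determine exactly which sequences of Krein signs force mixed solutions to bifurcate.

Resonant equilibria without a detuning parameter have been studied extensively. Weinstein \cite{We} and Moser \cite{Mo} found $n$ periodic orbits on each nearby energy level when the Hamiltonian is definite, and Moser showed that a $1:-1$ resonance may have none. Fadell \& Rabinowitz \cite{FR} treated nonzero signature. Under the same hypothesis Bartsch \cite{Ba} proved that either periodic orbits of zero energy accumulate at the origin, or all nearby energy levels on one side carry periodic orbits. These theorems do not say which modes are present. Finer information is available for particular resonances from normal forms with nondegenerate coefficients (see for example Han{\ss}mann \& Hoveijn \cite{HH} and Efstathiou, Han{\ss}mann \& Marchesiello \cite{EHM}). The closest two-parameter results are those of Craig \& Nicholls \cite{CN} and Barbieri, Berti \& Mazzucchelli \cite{BBM}, who construct resonant doubly periodic water waves with prescribed momentum. Their problem has a two-torus of symmetries, and the level sets of its linear momentum are compact.

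Here the only symmetry is translation in time, and the level sets are in general not compact. After a variational Lyapunov--Schmidt reduction, as in \cite{AGN}, we eliminate the parameters by a variant of Moser's method, as in \cite{CN,BBM}. The compact case then follows by established arguments. The new point in the noncompact case is that a level set which carries no solutions has its homology dictated by a subset of the \emph{zero} level set. Two such level sets therefore have the same homology. On the other hand, the level sets change by a surgery when a critical value is crossed, as is familiar from symplectic reduction (Guillemin \& Sternberg \cite{GS}), and this forces solutions to exist.

\subsubsection*{Hamiltonian formalism}

We adopt the setting of \cite{AGN}. The phase space is a real Hilbert space $Z$ carrying a second continuous inner product $\langle\cdot\,,\cdot\rangle$, and $X$ is a Hilbert space with a continuous, dense embedding into $Z$. A \emph{Hamiltonian system} consists of smooth functions
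\[
H^{\mu_1}(v)\in\R,\qquad \nabla H^{\mu_1}(v),\ \alpha^{\mu_1}(v)\in Z,\qquad J^{\mu_1}(v)\in\mathcal L(Z)
\]
of $(\mu_1,v)$ near the origin in $\R\times X$. We require that $H^{\mu_1}(0)=0$, $\nabla H^{\mu_1}(0)=0$, that $J^{\mu_1}(v)$ is invertible and skew-symmetric, and that
\begin{align*}
\dd H^{\mu_1}[v]v_1&=\langle\nabla H^{\mu_1}(v),v_1\rangle,\\
\langle J^{\mu_1}(v)v_1,v_2\rangle&=\langle\dd\alpha^{\mu_1}[v]v_1,v_2\rangle-\langle v_1,\dd\alpha^{\mu_1}[v]v_2\rangle
\end{align*}
for $v_1,v_2\in X$. Its vector field is $J^{\mu_1}(v)^{-1}\nabla H^{\mu_1}(v)$. We write $\Omega^{\mu_1}(v_1,v_2)=\langle J^{\mu_1}(0)v_1,v_2\rangle$ and extend this form bilinearly to the complexification of $Z$.

Periodic solutions are sought in the form $v(t)=u(\tau)$, $\tau=(\kappa+\mu_2)t$, using the spaces
\[
\XX=H^2_{\rm per}(\R,Z)\cap H^1_{\rm per}(\R,X),\qquad \ZZ=H^1_{\rm per}(\R,Z)
\]
of $2\pi$-periodic functions. The $k$th Fourier coefficient of $u$ is denoted by $[u]_k$, so that $[u]_0$ is its mean, and $(u_1,u_2)=[\langle u_1,u_2\rangle]_0$. With $\mu=(\mu_1,\mu_2)$, put
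\begin{align*}
S(u,\mu)&=\big[-(\kappa+\mu_2)\langle\alpha^{\mu_1}(u),u_\tau\rangle-H^{\mu_1}(u)\big]_0,\\
F(u,\mu)&=(\kappa+\mu_2)J^{\mu_1}(u)u_\tau-\nabla H^{\mu_1}(u).
\end{align*}
Since $H^1_{\rm per}(\R,X)$ embeds in the continuous $X$-valued functions, these are smooth maps from a neighbourhood of the origin in $\XX\times\R^2$ into $\R$ and $\ZZ$. An integration by parts gives $\dd_uS[u,\mu]=(F(u,\mu),\cdot)$. A \emph{solution} is a zero $(u,\mu)$ of $F$, and two solutions are \emph{distinct} if they are not related by a translation of $\tau$. The \emph{momentum} of a solution is
\[
P=\nabla_\mu S(u,\mu)\in\R^2.
\]
Up to sign, $P_2$ is the classical action, and $P_1$ is the mean of $\partial_{\mu_1}H$ if $\alpha$ does not depend upon $\mu_1$.

\subsection{The main result}

Write $L=L^0$ and $\FF=J^0(0)^{-1}F$, and fix $\kappa>0$. We make the following hypotheses.

\begin{itemize}
\item[(A1)] The right-hand side of \eqref{eq:main} is the vector field of a Hamiltonian system, and its linear part $L^{\mu_1}:X\subseteq Z\to Z$ is closed.
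\item[(A2)] For each integer $k\neq0$ the number $\ii k\kappa$ is either in the resolvent set of $L$ or an isolated semisimple eigenvalue of finite multiplicity. For large $|k|$ it is in the resolvent set, and
\[
|k|\,\|(\ii k\kappa I-L)^{-1}\|_{Z\to Z}+\|(\ii k\kappa I-L)^{-1}\|_{Z\to X}\lesssim1.
\]
\item[(A3)] The sum of the eigenspaces with $k\geq1$ has a basis $e_1,\dots,e_n$, where $n\geq2$ and $Le_j=\ii k_j\kappa e_j$. These vectors extend smoothly to eigenvectors $e_j^{\mu_1}$ of $L^{\mu_1}$ with imaginary eigenvalues $\ii\kappa_j^{\mu_1}$, and the \emph{speeds}
\[
c_j=k_j^{-1}\partial_{\mu_1}\kappa_j^{\mu_1}\big|_{\mu_1=0}
\]
are distinct. We number the modes so that $c_1<\dots<c_n$.
\item[(A4)] There is a smooth $X$-valued function $u^\dag$, defined near the origin in $\XX\times\R^2$, such that
\begin{equation}\label{eq:dag}
Lu^\dag(u,\mu)=[\FF(u,\mu)+Lu]_0.
\end{equation}
\end{itemize}

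\noindent One part of the theorem uses reversibility.

\begin{itemize}
\item[(R)] There is an involution $R\in\mathcal L(X)\cap\mathcal L(Z)$ with $Re_j=\bar e_j$, $H^{\mu_1}(Rv)=H^{\mu_1}(v)$ and $\langle\alpha^{\mu_1}(Rv),Rv_1\rangle=-\langle\alpha^{\mu_1}(v),v_1\rangle$. A solution is \emph{reversible} if $Ru(-\tau)=u(\tau)$.
\end{itemize}

\begin{remarks}\hspace{1cm}
\begin{itemize}
\item[(i)] Hypothesis (A4) is automatic if $L$ is invertible. It is also automatic if zero is an isolated eigenvalue of finite algebraic multiplicity and $J$, $H$ are invariant under translations by $\ker L$. Indeed, for $f\in\ker L$ the function $u\mapsto(F(u,\mu),f)$ has derivative $(\dd_uF[u,\mu]f,\cdot)=0$ and so vanishes. The right-hand side of \eqref{eq:dag} is thus $\Omega^0$-orthogonal to $\ker L$, and hence lies in the range of $L$.
\item[(ii)] If zero is in the continuous spectrum, (A4) is the compatibility condition (H8) of \cite{AGN}, which goes back to Iooss \cite{Io}. For an embedded eigenvalue, (H8) is imposed after projecting off the generalised kernel. It implies (A4) when that projection commutes with $J^0(0)L$, a property used in the proof in \cite{AGN}. With this understanding, the theorem in \cite{AGN} concerns the case $n=2$, $k_1=k_2=1$ with (R).
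\end{itemize}
\end{remarks}

We may normalise the eigenvectors so that $\epsilon_j=\ii\Omega^0(e_j,\bar e_j)=\pm1$ (see Section \ref{sec:LS}). This \emph{Krein sign} is the sign of the energy of the $j$th mode. The \emph{amplitudes} $z=(z_1,\dots,z_n)\in\C^n$ of a loop $u$ are defined by
\[
\sum_{k\neq0}\Pi_k[u]_k\ee^{\ii k\tau}=u_z:=\sum_{j=1}^n\big(z_je_j\ee^{\ii k_j\tau}+\bar z_j\bar e_j\ee^{-\ii k_j\tau}\big),
\]
where $\Pi_k$ is the spectral projection of $L$ at $\ii k\kappa$. To leading order the momentum is
\[
\Phi(z)=\sum_{j=1}^n|z_j|^2w_j,\qquad w_j=\epsilon_jk_j(-c_j,1).
\]
The vectors $w_j$ are pairwise linearly independent. The rays $[0,\infty)w_j$, which we call \emph{walls}, divide the plane into $n$ open \emph{sectors}.

\begin{definition}\label{def}
A family of solutions with $u\neq0$ is \emph{mixed} if there is a constant $C$ such that each member satisfies $|\mu|\leq C\|u\|_\XX$ and has at least two amplitudes with $\|u\|_\XX\leq C|z_j|$.

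A sector $\CC$ is \emph{filled} ($m$ times) if for each closed cone $K\subset\CC\cup\{0\}$ there is a mixed family which contains a solution ($m$ distinct solutions) with $P=a$ for every sufficiently small $a\in K\setminus\{0\}$, these solutions tending to $(0,0)$ as $a\to0$.

A \emph{null branch} is a connected set of solutions containing $(0,0)$ whose other members form a nonempty mixed family on which $P=0$ and $H=0$.
\end{definition}

A filled sector thus yields a two-parameter family of mixed solutions, although we do not claim continuous dependence upon $a$. Define
\[
\sigma_j=\sum_{i<j}\epsilon_i-\sum_{i>j}\epsilon_i.
\]
Since $\sigma_{j+1}-\sigma_j=\epsilon_j+\epsilon_{j+1}$, all these numbers vanish if and only if $n$ is odd and the signs alternate. We call such a sequence $(\epsilon_1,\dots,\epsilon_n)$ \emph{exceptional}. Finally, let $\nu(\CC)$ be the least number of vectors $w_j$ which must be deleted so that the convex cone spanned by the others does not contain $\CC$, and let $\nu_0$ be the least number which must be deleted so that this cone is not $\R^2$.

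\begin{theorem}\label{thm:main}
Suppose that (A1)--(A4) hold.
\begin{itemize}
\item[(i)] If $(\epsilon_1,\dots,\epsilon_n)$ changes sign at most once, then the $w_j$ lie in an open half-plane and each of the $n-1$ sectors in the cone which they span is filled. The sector with $p$ walls on one side and $n-p$ on the other is filled $\min(p,n-p)+1$ times.
\item[(ii)] If there is no null branch, then for each $j$ with $\sigma_j\neq0$ at least one of the two sectors adjacent to the $j$th wall is filled. Moreover, each sector with $\nu(\CC)>\nu_0$ is filled $\nu(\CC)-\nu_0$ times.
\item[(iii)] Under (R), the first assertions of (i) and (ii) remain true when only reversible solutions are admitted. For $n=2$ there is a smooth branch $\{(u,\mu)(t_1,t_2)\}_{0\leq t_1,t_2<\delta}$ of reversible solutions with $(u,\mu)=O(t_1)$ and
\[
z=t_1\big(\cos(\tfrac\pi4+t_2),\sin(\tfrac\pi4+t_2)\big)+O(t_1^2).
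\]
\end{itemize}
In particular, a mixed family of solutions accumulates at $(0,0)$ unless the Krein signs are exceptional.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, where we also show that the conclusions of (ii) hold for almost every member of a suitable family of Hamiltonians (Proposition \ref{prop:generic}). For $n=2$, part (i) gives two solutions for each momentum without reversibility, and part (iii) gives the theorem stated in \cite{AGN}. The proof in \cite[\S2]{AGN} aims at more, namely a branch parametrised by the two amplitudes over a full quadrant. It restricts the reduced functional to $z_1\in\R$, $z_2\in\ii\R$. This step is justified by an additional symmetry, such as the transverse translations in the hydroelastic problem, but not in general. An example in Section \ref{sec:models} shows that momenta arbitrarily close to a wall need not be attained.

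\subsection{Optimality}

Neither condition on the Krein signs can be weakened.

\begin{theorem}\label{thm:sharp}
Fix $n\geq2$ and a sequence $(\epsilon_1,\dots,\epsilon_n)$, and consider all systems satisfying (A1)--(A4) with these Krein signs.
\begin{itemize}
\item[(i)] They all have a filled sector if and only if the sequence changes sign at most once.
\item[(ii)] They all have a mixed family of solutions accumulating at $(0,0)$ if and only if the sequence is not exceptional.
\end{itemize}
The counterexamples are smooth systems in $\R^{2n}$ with arbitrarily prescribed speeds.
\end{theorem}

For three modes we can also identify the resonances responsible.

\begin{theorem}\label{thm:three}
Suppose that $n=3$ and the Krein signs alternate. If none of $k_1,k_2,k_3$ is the sum of the other two, then every system satisfying (A1)--(A4) has a filled sector or a null branch. Otherwise there is a system with a cubic Hamiltonian whose small solutions have at most one nonzero amplitude.
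\end{theorem}

These results are proved in Sections \ref{sec:models} and \ref{sec:alt}. For $n\geq5$ our counterexamples to Theorem \ref{thm:sharp}(ii) have one $k_j$ equal to $2$ and the others equal to $1$. We do not classify all the $k_j$ for which counterexamples exist.

\section{Proof of the main result}\label{sec:proof}

\subsection{Lyapunov--Schmidt reduction}\label{sec:LS}

The symmetry of $\dd^2H^{\mu_1}[0]$ means that $\Omega^{\mu_1}(L^{\mu_1}v_1,v_2)=-\Omega^{\mu_1}(v_1,L^{\mu_1}v_2)$. Hence
\begin{equation}\label{eq:orth}
\Omega^{\mu_1}(e_i^{\mu_1},\bar e_j^{\mu_1})=0,\qquad i\neq j,
\end{equation}
first for small $\mu_1\neq0$, where $\kappa_i^{\mu_1}\neq\kappa_j^{\mu_1}$, and then for $\mu_1=0$ by continuity. The vector $\bar e_j$ is also $\Omega^0$-orthogonal to the range of $L-\ii k_j\kappa I$, which is a complement of the eigenspace. The imaginary number $\Omega^0(e_j,\bar e_j)$ is therefore nonzero, which justifies our normalisation.

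Translations of $\tau$ act on the amplitudes by the circle action $z\mapsto(\ee^{\ii k_j\theta}z_j)_j$. The words `invariant' and `equivariant' refer to this action.

\begin{proposition}\label{prop:LS}
There is a smooth equivariant map $u(z,\mu)\in\XX$, defined near the origin in $\C^n\times\R^2$, such that $u(z,\mu)$ has amplitudes $z$ and $u(0,\mu)=0$. The invariant function $s(z,\mu)=S(u(z,\mu),\mu)$ has the following properties.
\begin{itemize}
\item[(i)] The pair $(u(z,\mu),\mu)$ is a solution if and only if $\nabla_zs(z,\mu)=0$, and then $P=\nabla_\mu s(z,\mu)$. If $L$ is invertible, all small solutions have this form.
\item[(ii)] One has $s(z,\mu)=\mu\cdot\Phi(z)+O(|\mu|^2|z|^2+|z|^3)$.
\item[(iii)] Under (R), $s(\bar z,\mu)=s(z,\mu)$, and $u(z,\mu)$ is reversible for $z\in\R^n$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a closed complement $X_0$ of $\ker L$ in $X$, preserved by $R$ if (R) holds, and project $u^\dag$ onto it. Then $u^\dag$ is uniquely determined by \eqref{eq:dag}, and so is unchanged by translations of $\tau$. Since $\FF(0,\mu)=0$ and $\dd_u\FF[0,0]=\kappa\partial_\tau-L$, we have $u^\dag(0,\mu)=0$ and $\dd_uu^\dag[0,0]=0$.

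Let $\Pi u=u-[u]_0-u_z$, where $z$ is the vector of amplitudes of $u$. By (A2) and Parseval's identity, $\kappa\partial_\tau-L:\Pi\XX\to\Pi\ZZ$ is an isomorphism. The implicit-function theorem gives a locally unique solution $(y_0,y_1)\in X_0\times\Pi\XX$ of
\[
y_0=u^\dag(u,\mu),\qquad \Pi\FF(u,\mu)=0,\qquad\text{where }u=u_z+y_0+y_1.
\]
This defines $u(z,\mu)$. It is equivariant by uniqueness, and $\dd_zu[0,0]z=u_z$.

(i) The first equation is equivalent to $[\FF]_0=0$, so that $\FF(u(z,\mu),\mu)=u_b$ for some $b\in\C^n$. Thus $\dd_zs[z,\mu]z'=(J^0(0)u_b,\dd_zu[z,\mu]z')$. At the origin the right-hand side is the pairing $2\re\sum_j b_j\bar z_j'\,\Omega^0(e_j,\bar e_j)$ of $b$ and $z'$. This pairing is nondegenerate and remains so nearby. Hence $\nabla_zs=0$ if and only if $b=0$. The other assertions follow from the chain rule and from uniqueness.

(ii) Let $S_2$ be the part of $S$ which is quadratic in $u$. The part of $s$ which is quadratic in $z$ is $S_2(\dd_zu[0,\mu]z,\mu)$. Since $u_z$ lies in the kernel of $S_2(\cdot,0)$, we may replace the argument by any loop of the form $u_z+O(|\mu||z|)$ at the cost of an error $O(|\mu|^2|z|^2)$. Taking the loop obtained from $u_z$ by replacing $e_j$ with $e_j^{\mu_1}$, and using \eqref{eq:orth}, we obtain
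\[
\sum_j\big(k_j(\kappa+\mu_2)-\kappa_j^{\mu_1}\big)\,\ii\Omega^{\mu_1}(e_j^{\mu_1},\bar e_j^{\mu_1})|z_j|^2=\mu\cdot\Phi(z)+O(|\mu|^2|z|^2).
\]

(iii) The map $(Tu)(\tau)=Ru(-\tau)$ preserves $S$ and reverses the sign of the form $(J^0(0)\,\cdot\,,\cdot)$. It therefore anticommutes with $\FF$. It commutes with $\Pi$, and $Tu_z=u_{\bar z}$, $u^\dag(Tu,\mu)=Ru^\dag(u,\mu)$. Uniqueness gives $Tu(z,\mu)=u(\bar z,\mu)$.
\end{proof}

\subsection{Level sets of the momentum}

Write $M_a=\Phi^{-1}(a)$ and $D_\xi=\diag(\xi\cdot w_j)$ for $a,\xi\in\R^2$, and let $B_r$ be the open ball of radius $r$ about the origin in $\C^n$. The map $\Phi$ is a submersion away from the complex coordinate axes, and the normal space to its level set at $z$ is $\{D_\xi z:\xi\in\R^2\}$. Let $\cone(z)$ be the closed convex cone spanned by those $w_j$ with $z_j\neq0$, and define the open sets
\[
U=\{z:\cone(z)=\R^2\},\qquad U_\CC=\{z:\cone(z)\supset\CC\}
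\]
for each sector $\CC$. Note that $U\subset U_\CC$, and that $M_a\subset U_\CC$ for $a\in\CC$.

\begin{lemma}\label{lem:levels}\hspace{1cm}
\begin{itemize}
\item[(i)] One has $|z|^2\lesssim|\Phi(z)|$ for $z\notin U$. In particular $M_0\setminus\{0\}\subset U$.
\item[(ii)] If $a$ is an interior point of $\cone(z)$, there is a unique $\xi$ such that $\pi_az:=\ee^{D_\xi}z$ lies in $M_a$, and it depends smoothly upon $(z,a)$. The homotopy $\ee^{tD_\xi}z$ preserves $\cone(z)$. Thus $\pi_a$ is an equivariant deformation retraction of $U_\CC$ onto $M_a$ for $a\in\CC$, and of $U$ onto $M_0\setminus\{0\}$ for $a=0$.
\item[(iii)] If $Q\subset U_\CC\cap B_\rho$ is compact and $K\subset\CC\cup\{0\}$ is a closed cone, then $\pi_aQ\subset B_\rho$ for all small $a\in K\setminus\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The $w_j$ with $z_j\neq0$ lie in a closed half-plane. No two of them are parallel, so they lie in an open half-plane. There are only finitely many such subsets.

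(ii) As in the work of Kempf \& Ness \cite{KN}, consider the function $\xi\mapsto\frac12|\ee^{D_\xi}z|^2-a\cdot\xi$, whose gradient is $\Phi(\ee^{D_\xi}z)-a$. Its Hessian is positive definite. It tends to infinity along each ray, since for $\xi\neq0$ either $\xi\cdot w_j>0$ for some $j$ with $z_j\neq0$, or $a\cdot\xi<0$. It therefore has a unique critical point, which is a nondegenerate minimum.

(iii) The minimum value in (ii) is at least $-C$, uniformly over $z\in Q$ and unit vectors in $K$. Let $\xi$ be the minimiser for $a$ and put $x=\frac12|\pi_az|^2$. Then $x-a\cdot\xi\leq\frac12|z|^2$ and $x-a\cdot\xi/|a|\geq-C$, whence $(1-|a|)x\leq\frac12|z|^2+C|a|$.
\end{proof}

We now eliminate $\mu$. Fix a closed cone $K\subset\R^2$ which meets the walls only at the origin. The set $\Phi^{-1}(K)$ meets the axes only at the origin, so we can choose an invariant open cone $\Gamma\supset\Phi^{-1}(K)\setminus\{0\}$, symmetric under conjugation, whose closure has the same property.

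\begin{lemma}\label{lem:E}
For some $r_0>0$ there are smooth invariant functions $\xi(z),\mu(z)=O(|z|)$ and $E(z)=O(|z|^3)$ on $\Gamma\cap B_{2r_0}$ with the following property. Let $g$ be the gradient of $E$ along the level sets of $\Phi$. If $g(z)=0$, then $(u(\ee^{D_{\xi(z)}}z,\mu(z)),\mu(z))$ is a solution with
\[
P=\Phi(z),\qquad S=E(z)+\mu(z)\cdot\Phi(z).
\]
These solutions form a mixed family, and different circle orbits of zeros give distinct solutions. Under (R), $g$ is real at real points.
\end{lemma}

\begin{proof}
Put $G(z;\xi,\mu)=s(\ee^{D_\xi}z,\mu)-\mu\cdot\Phi(z)$ and $z=r\hat z$ with $|\hat z|=1$. The function $r^{-2}G$ is smooth up to $r=0$, where it equals
\[
\mu\cdot\big(\Phi(\ee^{D_\xi}\hat z)-\Phi(\hat z)\big)+O(|\mu|^2).
\]
This function has a critical point at $(\xi,\mu)=(0,0)$. Its Hessian there has zero $\xi\xi$-block and $\xi\mu$-block $2\sum_j|\hat z_j|^2w_jw_j^{\rm T}$, so that it is invertible for $\hat z\in\overline\Gamma$. The implicit-function theorem yields a locally unique critical point $(\xi,\mu)=O(r)$ which is smooth in $(r,\hat z)$ up to $r=0$. Let $E(z)$ be the corresponding value of $G$; it is $O(r^3)$. The symmetries of $s$ are inherited by uniqueness.

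Write $\zeta=\ee^{D_\xi}z$. The equation $\nabla_\mu G=0$ says that $\nabla_\mu s(\zeta,\mu)=\Phi(z)$, and $\nabla_\xi G=0$ says that $\ee^{D_\xi}\nabla_zs(\zeta,\mu)$ is tangent to the level set through $z$. Since
\[
\nabla E(z)=\ee^{D_\xi}\nabla_zs(\zeta,\mu)-2D_\mu z,
\]
we find that $g(z)=\ee^{D_\xi}\nabla_zs(\zeta,\mu)$, and Proposition \ref{prop:LS} applies. The family is mixed because $\zeta_j=(1+O(|z|))z_j$ and $\overline\Gamma\setminus\{0\}$ avoids the axes. Finally, $z=\pi_P\zeta$ is determined by the solution.
\end{proof}

When $P=0$ we have $S=-H$, the energy being constant along solutions. Hence the connected component of the origin in the compact set
\[
\mathcal N=\{0\}\cup\{z\in M_0:\ 0<|z|\leq r_0,\ g(z)=0,\ E(z)=0\}
\]
gives a null branch unless it is a single point. In the next two lemmas \emph{we assume that it is a single point}.

\begin{lemma}\label{lem:flow}
For each $r\in(0,r_0)$ there exist $\rho,\eta>0$ with the following property. For all small $a\in K\setminus\{0\}$ there is a compact invariant set $Q_a$ with
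\[
M_a\cap B_\rho\subset Q_a\subset M_a\cap B_r,
\]
and an equivariant semiflow $\varphi_t$ on $Q_a$ which fixes the points with $g=0$ or $E\leq-\eta$ and strictly decreases $E$ at all other points.
\end{lemma}

\begin{proof}
In a compact metric space each component is an intersection of sets which are both open and closed. There is therefore an open set $O\ni0$ with $\overline O\subset B_r$ and $\partial O\cap\mathcal N=\emptyset$. By compactness there is a $\delta>0$, with $2\delta<\operatorname{dist}(0,\partial O)$, such that $|g|\geq\delta$ at all points of $\Phi^{-1}(K)\cap\overline O$ where $\operatorname{dist}(z,\partial O)$, $|\Phi|$ and $|E|$ are at most $\delta$. Choose $\eta<\min(\delta,\delta^2/2)$, and $\rho<\delta$ such that $|E|<\eta$ on $\Gamma\cap B_\rho$.

Let $\varphi_t$ be the flow of $-\chi(E)g$, where $\chi$ is smooth, zero on $(-\infty,-\eta]$ and positive elsewhere. A trajectory starting in $M_a\cap B_\rho$ satisfies $|E|<\eta$ for all $t\geq0$. If $|a|\leq\delta$ and it reached $\partial O$, then $E$ would have decreased by $\int|g|\,|\dd z|\geq\delta^2>2\eta$, which is impossible. Take $Q_a$ to be the closure of the union of these trajectories.
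\end{proof}

Since $E=O(|z|^3)$, Lemma \ref{lem:levels}(i) shows that for each $\eta'>0$
\begin{equation}\label{eq:inU}
\{z\in M_a\cap B_{r_0}:E(z)\leq-\eta'\}\subset U\qquad\text{for all small }a\in K.
\end{equation}

Call a sector $\CC$ \emph{void} if there are $r_*\in(0,r_0)$ and a sequence of points $a\to0$ in $K\cap\CC$ for which $g$ has no zero in $M_a\cap B_{r_*}$. The next lemma is the main step. Using singular homology with any fixed coefficients, let
\[
V_r=\{z\in M_0:\ 0<|z|<r,\ E(z)<0\},\qquad \Lambda_r=\operatorname{im}\big(H_*(V_r)\to H_*(U)\big).
\]
Observe that $\Lambda_r$ does not refer to any sector.

\begin{lemma}\label{lem:void}
If $\CC$ is void, then the inclusion $U\subset U_\CC$ induces an isomorphism $\Lambda_r\to H_*(U_\CC)$ for all small $r$.
\end{lemma}

\begin{proof}
Throughout, $a$ is a sufficiently small member of the given sequence. If Lemma \ref{lem:flow} is applied with a radius at most $r_*$, then $Q_a$ contains no zero of $g$, and by compactness $\varphi_t$ maps $Q_a$ into $\{E\leq-\eta/2\}$ for large $t$.

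To prove surjectivity, let $r\leq r_*$ and apply Lemma \ref{lem:flow} with radius $r/2$. After a dilation, a given class in $H_*(U_\CC)$ is represented by a cycle in $U_\CC\cap B_\rho$. Applying $\pi_a$ (see Lemma \ref{lem:levels}(iii)) and then $\varphi_t$, we obtain a homologous cycle in
\[
\{z\in M_a:\ |z|\leq r/2,\ E(z)\leq-\eta/2\}.
\]
For $a=0$ this formula defines a compact subset of $V_r$. For small $a$ the set therefore lies in the open subset $\pi_0^{-1}(V_r)$ of $U$. Applying $\pi_0$ moves the cycle into $V_r$.

To prove injectivity, apply Lemma \ref{lem:flow} with radius $r_*$ and let $r\leq\rho$. Suppose that a cycle $\gamma$ in $V_r$ bounds a chain $\beta$ in $U_\CC$. By a radial retraction we may take $\beta$ in $B_\rho$, so that $\pi_a\beta$ lies in $Q_a$. As $a\to0$ the map $\pi_a$ tends to the identity, uniformly on the support of $\gamma$. There is thus an $\eta'\in(0,\eta/2)$, independent of $a$, such that $E\leq-\eta'$ on $\pi_a\gamma$. By \eqref{eq:inU} the cycles $\gamma$, $\pi_a\gamma$ and $\varphi_t\pi_a\gamma$ are homologous in $U$. The last of them bounds $\varphi_t\pi_a\beta$, which also lies in $U$ for large $t$. Hence $\gamma$ is zero in $H_*(U)$.
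\end{proof}

\subsection{Existence and multiplicity}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:main}(ii)]
For each sector which is not filled, choose a closed cone for which Definition \ref{def} fails, and let $K$ be the union of these cones. By Lemma \ref{lem:E}, all these sectors are void.

Suppose that the sectors $\CC_\pm$ on the anticlockwise and clockwise sides of $w_j$ are both void, and put
\[
I_\pm=\{i:\pm\det(w_j,w_i)>0\},\qquad \widehat U=\{z:w_j\in\cone(z)\}.
\]
The set $\widehat U$ is open and contains $U_{\CC_\pm}$. If $z\in\widehat U$ and $z_i\neq0$ for some $i\in I_\pm$, then $\cone(z)$ contains the point $w_j+tw_i$, which lies in $\CC_\pm$ for small $t>0$. Conversely, every point of $U_{\CC_\pm}$ has such a component. Thus
\[
\widehat U\setminus U_{\CC_\pm}=\{z\in\widehat U:\ z_i=0\text{ for all }i\in I_\pm\}
\]
is a nonempty closed submanifold of $\widehat U$ of codimension $2|I_\pm|$. By the Thom isomorphism, the lowest degree in which $H_*(\widehat U,U_{\CC_\pm};\Z/2)$ is nonzero is $2|I_\pm|$.

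Lemma \ref{lem:void} identifies both maps $H_*(U_{\CC_\pm})\to H_*(\widehat U)$ with the single map $\Lambda_r\to H_*(\widehat U)$. The exact sequences of the pairs now show that the two relative groups vanish in the same degrees, so that $|I_+|=|I_-|$. Since $\det(w_j,w_i)=\epsilon_i\epsilon_jk_ik_j(c_i-c_j)$, we have $|I_+|-|I_-|=-\epsilon_j\sigma_j$. Hence $\sigma_j=0$.
\end{proof}

To count solutions we use the index of Fadell \& Rabinowitz \cite{FR}. Let $\omega$ generate $H^2(\C P^\infty;\mathbb Q)$. For a compact space $Q$ on which the circle acts with finite stabilisers, $\ind Q$ is the least $k$ such that $\omega^k=0$ in the rational equivariant \v{C}ech cohomology of $Q$. The index is subadditive and monotone under equivariant maps, and each compact invariant subset has a compact invariant neighbourhood with the same index. A finite union of orbits has index at most one, and the unit sphere $\Sp^{2k-1}$ in a representation $\C^k$ has index $k$.

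Let $\nu=\nu(\CC)\geq1$, and choose linear forms $\ell_1,\dots,\ell_n$ on $\C^\nu$ of which any $\nu$ are independent. A point outside $U_\CC$ has at least $\nu$ vanishing components. The formula
\begin{equation}\label{eq:sphere}
y\mapsto\big(\ell_1(y)^{k_1},\dots,\ell_n(y)^{k_n}\big)
\end{equation}
therefore defines an equivariant map $\Sp^{2\nu-1}\to U_\CC$, where the circle acts on $y$ by scalar multiplication.

\begin{proof}[Proof of the second assertion of Theorem \ref{thm:main}(ii)]
Fix a closed cone $K\subset\CC\cup\{0\}$ and $r\in(0,r_0)$. It suffices to show that $Q_a$ contains $\nu(\CC)-\nu_0$ orbits of zeros of $g$ for all small $a\in K\setminus\{0\}$. We may suppose that it contains only finitely many.

Write $Q^b=Q_a\cap\{E\leq b\}$. Composing \eqref{eq:sphere} with a dilation and $\pi_a$ shows that $\ind Q_a\geq\nu(\CC)$. There are $\nu_0$ components of $z$ which do not vanish simultaneously on $U$, so that $\ind Q^{-\eta/2}\leq\nu_0$ by \eqref{eq:inU}. For $b\geq-\eta/2$, let $O$ be a small invariant open neighbourhood of the zeros at level $b$. By compactness, $\varphi_1$ maps $Q^{b+\delta}\setminus O$ into $Q^{b-\delta}$ for small $\delta>0$. Hence $\ind Q^b$ increases only at levels which carry a zero, and by at most one at each of them.
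\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
The formula $\xi\cdot w_j=\epsilon_jk_j(\xi_2-c_j\xi_1)$ shows that the $w_j$ lie in an open half-plane if and only if the signs change at most once. In this case $M_a$ is, for $a\in\CC$, a closed, connected, orientable manifold on which $|z|^2\lesssim|a|$, and $\nu=\nu(\CC)=\min(p,n-p)$. The rational equivariant cohomology of $M_a$ is that of the orbifold $M_a/S^1$, which satisfies Poincar\'e duality in the odd dimension $2n-3$. By \eqref{eq:sphere} we have $\omega^{\nu-1}\neq0$ in this ring, so the product of $\omega^{\nu-1}$ with some class of odd degree is nonzero. The cup length is therefore at least $\nu$. By the Lusternik--Schnirelmann theorem, the number of critical orbits of $E|_{M_a}$ exceeds the cup length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Under (R) the maps $\pi_a$ and the flow of $g$ preserve $\R^n$, and real zeros of $g$ give reversible solutions. In case (i), take a maximum of $E$ on the nonempty compact manifold $M_a\cap\R^n$. In case (ii), intersect all sets in Lemmas \ref{lem:flow} and \ref{lem:void} with $\R^n$; their proofs make no use of the circle action. The only change in the subsequent argument is that the codimensions $2|I_\pm|$ become $|I_\pm|$.

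For $n=2$ the tangent space to a level set at a real point of $\Gamma$ is $\ii\R^2$. Since $g$ is real there, it vanishes. Take $z=t_1(\cos(\frac\pi4+t_2),\sin(\frac\pi4+t_2))$ in Lemma \ref{lem:E}, and recall that $\xi$ and $\mu$ are smooth in polar coordinates up to $r=0$.
\end{proof}

Finally, we show that the degenerate alternative is rarely needed.

\begin{proposition}\label{prop:generic}
Suppose that $H$ and $u^\dag$ depend smoothly upon a further real parameter $b$, while $\alpha$ and $L^{\mu_1}$ do not, and that $[\partial_bH(u)]_0>0$ for all small nonconstant loops $u$. Then the conclusions of Theorem \ref{thm:main}(ii) hold for almost every $b$.
\end{proposition}

\begin{proof}
Locally in $b$, the reduced function $s$ is smooth in $(z,\mu,b)$. At a solution with $z\neq0$ we have $\partial_bs=-[\partial_bH]_0\neq0$. The solutions with $s=0$ and $\nabla_\mu s=0$ are thus critical points of $b$ on the hypersurface $\{s=0,\ \partial_bs\neq0\}$. By Sard's theorem there are none for almost every $b$, and then $\mathcal N=\{0\}$ for every choice of $K$.
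\end{proof}

\section{Model systems}\label{sec:models}

Choose $\epsilon_j$, $k_j$ and distinct $c_j$, and a smooth invariant function $h=O(|z|^3)$ on $\C^n$. Take $X=Z=\C^n$, regarded as a real Euclidean space, and
\[
J=\diag(-2\ii\epsilon_j),\qquad \alpha(v)=\tfrac12Jv,\qquad H^{\mu_1}(v)=\sum_j\epsilon_jk_j(1+c_j\mu_1)|v_j|^2+h(v).
\]
This system satisfies (A1)--(A4) with $\kappa=1$ and the given data. Here $u_z=(z_j\ee^{\ii k_j\tau})_j$, and the invariance of $h$ shows that $F$ preserves the space of such loops. By the uniqueness in Proposition \ref{prop:LS} we have $u(z,\mu)=u_z$ and $s=\mu\cdot\Phi(z)-h(z)$. The small solutions are therefore exactly the pairs $(u_z,\mu)$ with
\begin{equation}\label{eq:model}
\partial_{\bar z_j}h(z)=(\mu\cdot w_j)z_j,\qquad j=1,\dots,n.
\end{equation}
Their momentum is $\Phi(z)$. Away from the axes, \eqref{eq:model} implies that $z$ is a critical point of $h$ on its level set of $\Phi$.

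For example, take $n=2$, $k_1=k_2=1$ and $h=|z_1|^2\re(z_1\bar z_2)$. The system is reversed by complex conjugation and satisfies the hypotheses of \cite{AGN}. The second equation in \eqref{eq:model} reads $|z_1|^2z_1=2(\mu\cdot w_2)z_2$. Hence $z_1\bar z_2$ is real, and there are no small solutions with $|z_2|<|z_1|^3$. The cones $K$ in Definition \ref{def} thus cannot be replaced by the whole sector.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Sufficiency is Theorem \ref{thm:main}(i). Suppose that the signs change at least twice, so that the $w_j$ satisfy a nontrivial linear relation with nonnegative coefficients. Take all $k_j=1$. For $a$ in a sector, $M_a/S^1$ is a noncompact manifold, and it is connected by Lemma \ref{lem:levels}(ii). Every connected noncompact manifold carries a smooth function without critical points (see Phillips \cite{Ph}). Lift such a function to $M_a$ and extend it to a smooth invariant function $h_a$ on $\C^n$.

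Choose distinct points $a_i\to0$ off the walls, infinitely many of which lie on one ray in each sector. Choose also smooth functions $\chi_i$ on $\R^2$ with $\chi_i(a_i)=1$, whose supports are compact, disjoint and do not contain the origin. If $\delta_i>0$ decreases fast enough, then $h=\sum_i\delta_i\chi_i(\Phi)h_{a_i}$ is smooth and flat at the origin. It has no critical point on any $M_{a_i}$, so that no sector is filled.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The three vectors $w_j$ satisfy a linear relation with positive coefficients. Hence $U=(\C\setminus\{0\})^3$, and the sets $U_\CC$ are $\{z_iz_j\neq0\}$, $i\neq j$. Suppose that there is neither a filled sector nor a null branch, and use Lemma \ref{lem:void} with integer coefficients. The part of $\Lambda_r$ in $H_1(U)=\Z^3$ projects isomorphically onto each coordinate plane, and so has the form $\{x_1\pm x_2\pm x_3=0\}$. The set $V_r$ is nonempty and invariant, so this subgroup contains the class $(k_1,k_2,k_3)$ of a circle orbit. One of the $k_j$ is therefore the sum of the others.

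Conversely, relabel the modes so that $k_3=k_1+k_2$, and take the three-wave interaction $h=\re(z_1z_2\bar z_3)$. Equation \eqref{eq:model} gives $(\mu\cdot w_j)|z_j|^2=h/2$. If $z_1z_2z_3\neq0$, the three numbers $\mu\cdot w_j$ have the same sign and so vanish. Then $\nabla h(z)=0$, which is false. If some $z_j$ vanishes, the $j$th equation shows that the product of the other two does too.
\end{proof}

\section{Alternating Krein signs}\label{sec:alt}

It remains to prove the necessity in Theorem \ref{thm:sharp}(ii) for $n=2m+1\geq5$. We construct an invariant function $h$ whose critical points on the level sets of $\Phi$ approach the axes in direction as $z\to0$. Guided by Lemma \ref{lem:void}, we first look for one subset of the zero level which carries the homology of the level sets in every sector.

\subsection{Topology of the level sets}

Since all $\sigma_j$ vanish, each line $\R w_j$ has $m$ of the other vectors on either side. Relabel the modes by $j\in\Z/n$ so that the $w_j$ are in anticlockwise order, and take $k_0=2$ and $k_j=1$ for $j\neq0$. The circle acts freely away from the axes. Let $\CC_j$ be the sector between $w_j$ and $w_{j+1}$, and let $a_j$ be the unit vector bisecting it. A set of the vectors lies in a half-plane if and only if it is contained in some $\{w_{i-m},\dots,w_i\}$. Hence
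\begin{equation}\label{eq:O}
U=\bigcap_{i\in\Z/n}O_i,\qquad U_{\CC_j}=\bigcap_{i=j-m}^jO_i,\qquad O_i=\{z:(z_{i+1},\dots,z_{i+m})\neq0\}.
\end{equation}
Define
\[
Y=(M_0\cap\Sp^{2n-1})/S^1,\qquad W_j=\{z\in\Sp^{2n-1}:\Phi(z)\in[0,\infty)a_j\}/S^1.
\]
(Such intersections of quadrics were studied by L\'opez de Medrano \cite{LdM}; we derive the facts needed directly.) The restriction of $\Phi$ to the sphere is a submersion along $M_0$. A neighbourhood of $Y$ in $\Sp^{2n-1}/S^1$ can thus be identified with the product of $Y$ and a disc in such a way that $\Phi$ is the second projection. When $t=|\Phi(z)|/|z|^2$ is small, we write $x\in Y$ for the first projection of $z/|z|$.

Each $W_j$ is a compact manifold of dimension $4m-1$ with boundary $Y$ and collar coordinates $(x,t)$. Dilation identifies its interior with $M_{a_j}/S^1$. By Lemma \ref{lem:levels}(ii), the circle bundles over $Y$ and $W_j$ include as equivariant homotopy equivalences into $U$ and $U_{\CC_j}$. Homology now has integer coefficients unless otherwise stated.

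\begin{lemma}\label{lem:W}
The manifolds $Y$ and $W_j$ are simply connected. There is a map $\C P^{m-1}\to Y$ which induces isomorphisms $H_i(\C P^{m-1})\to H_i(W_j)$ for all $j$ and all $i\leq2m-2$. Furthermore $H_{2m-1}(W_j)\cong\Z^m$ and $H_i(W_j)=0$ for $i\geq2m$.
\end{lemma}

\begin{proof}
By \eqref{eq:O}, the sets $U$ and $U_{\CC_j}$ are complements of finitely many subspaces of real codimension $2m$, and are therefore $(2m-2)$-connected. This proves the first assertion. Formula \eqref{eq:sphere} with $\nu=m$ defines an equivariant map $\Sp^{2m-1}\to U$, and the second assertion follows by comparing Gysin sequences.

For $j-m<l\leq j$ we have
\[
(O_{j-m}\cap\dots\cap O_{l-1})\cup O_l=O_{l-1}\cup O_l\simeq\Sp^{2m+1},\qquad O_l\simeq\Sp^{2m-1}.
\]
The Mayer--Vietoris sequence shows inductively that $H_i(U_{\CC_j})=0$ for $i>2m$, with any coefficients. In the Gysin sequence the map $H_{i+2}(W_j)\to H_i(W_j)$ is thus surjective for $i\geq2m$. These groups therefore vanish, again with any coefficients, and it follows that $H_{2m-1}(W_j)$ is free. The $n$-torus acts on $W_j$ without fixed points, so the Euler characteristic $m-\operatorname{rank}H_{2m-1}(W_j)$ is zero.
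\end{proof}

\begin{lemma}\label{lem:y}
There are spherical classes $y_1,\dots,y_m\in H_{2m-1}(Y)$ whose mutual intersection numbers vanish and whose images form a basis of $H_{2m-1}(W_j)$ for every $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:levels}(ii), $Y$ is the quotient of $U$ by the group generated by the maps $\ee^{D_\xi}$, the dilations and the circle action. Let $x_i\in H_{2m-1}(Y)$ be the class of the image of the sphere $\Sigma_i\subset U$ given by
\[
z_i=z_{i+m+1}=1,\qquad |(z_{i+1},\dots,z_{i+m})|=1,\qquad z_{i+m+2}=\dots=z_{i+2m}=0.
\]
For $i=j+1,\dots,j+m$ the cone spanned by $w_i$ and $w_{i+m+1}=w_{i-m}$ contains $\CC_j$, so that $\Sigma_i$ bounds the obvious disc in $U_{\CC_j}$. Hence $x_{j+1},\dots,x_{j+m}$ vanish in $H_{2m-1}(W_j)$.

We compute the intersection form, which is skew-symmetric. The group preserves the vanishing of components. Since $z_i=0$ on $\Sigma_{i+l}$ for $1\leq l<m$, we have $x_i\cdot x_{i+l}=0$ for these $l$. The images of $\Sigma_i$ and $\Sigma_{i+m}$ can meet only where the nonzero components are exactly $z_i$, $z_{i+m}$, $z_{i+m+1}$. This subset of $Y$ is a two-torus, the quotient of the torus of their three phases by the circle action. The spheres meet it in the images of the phase circles of $z_{i+m}$ and $z_{i+m+1}$, which cross transversally with intersection number $\pm k_i$. The normal bundle of the torus is the sum of the remaining complex coordinate lines. The first sphere is tangent to those numbered $i+1,\dots,i+m-1$, and the second to those numbered $i+m+2,\dots,i+2m$. Hence $x_i\cdot x_{i+m}=\pm k_i$.

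After choosing orientations, the nonzero intersection numbers are therefore
\[
x_{m+l}\cdot x_l=1,\qquad x_{m+l}\cdot x_{l-1}=-1\quad(1\leq l\leq m),\qquad x_0\cdot x_m=2\varsigma,
\]
where $\varsigma=\pm1$, and those obtained by skew-symmetry. Put
\[
y_i=x_i+\dots+x_m+(-1)^i\varsigma\,x_{m+i},\qquad i=1,\dots,m.
\]
These classes are spherical. Since $x_{m+l}\cdot(x_i+\dots+x_m)=\delta_{il}$, we have $y_i\cdot y_l=0$. Let $b_1,\dots,b_m$ be the standard basis of $\Z^m$. For $l=0,\dots,2m$ the vectors $(x_l\cdot y_i)_{i=1}^m$ are, up to sign,
\[
b_1+2b_2+\dots+2b_m,\quad b_1+b_2,\ \dots,\ b_{m-1}+b_m,\quad b_m,\quad b_1,\ \dots,\ b_m.
\]
Any $m$ cyclically consecutive vectors in this list form a basis of $\Z^m$. If the first vector is absent, this is clear by triangularity. If it is present, the others are $b_{l+1},\dots,b_m$ and $b_1+b_2,\dots,b_{l-1}+b_l$ for some $l\in\{1,\dots,m\}$. The quotient by these is generated by $b_1$, and the first vector becomes the sum of $l$ terms $(1-2+2-\cdots)b_1=\pm b_1$.

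Because $x_{j+1},\dots,x_{j+m}$ bound in $W_j$, intersection with them factors through $H_{2m-1}(W_j)$. We thus have homomorphisms $\Z^m\to H_{2m-1}(W_j)\to\Z^m$, the first given by the $y_i$, whose composition is an isomorphism. The middle group is free of rank $m$, so the first map is an isomorphism.
\end{proof}

We now use two classical results (Whitney \cite{Wh}, Smale \cite{Sm}; see also Milnor \cite{Mi}).

\begin{itemize}
\item[(W)] In a closed, simply connected manifold of dimension $2k\geq6$, finitely many maps of $\Sp^k$ whose pairwise intersection numbers vanish are homotopic to disjoint embeddings.
\item[(S)] (Relative $h$-cobordism theorem.) Let $W$ be a compact, simply connected manifold with corners, of dimension at least $6$, and let $E:W\to[-b,b]$ be smooth. Suppose that $\partial W$ consists of the simply connected faces $E^{-1}(\pm b)$ and a lateral face, that $\dd E\neq0$ on $\partial W$, and that the restriction of $E$ to the lateral face has no critical points. If $H_*(W,E^{-1}(-b))=0$, then $E$ agrees near $\partial W$ with a function which has no critical points.
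\end{itemize}

\begin{lemma}\label{lem:f}
There is a smooth function $f:Y\to\R$ with regular value zero such that each $M_{a_j}/S^1$ carries a function without critical points which equals $f(x)/t$ for small $t$.
\end{lemma}

\begin{proof}
Since $\dim Y=4m-2\geq6$, we can use (W) to represent the $y_i$ by disjoint embedded spheres. By general position, the map in Lemma \ref{lem:W} can be made an embedding which misses them. Join tubular neighbourhoods of these $m+1$ submanifolds by $m$ one-handles to obtain a connected smooth domain
\[
Y_-\simeq\C P^{m-1}\vee\Sp^{2m-1}\vee\dots\vee\Sp^{2m-1}.
\]
It is simply connected, and so is its complement, because its core has codimension at least three. By Lemmas \ref{lem:W} and \ref{lem:y}, $H_*(W_j,Y_-)=0$ for every $j$. Choose $f$ with regular value zero and $Y_-=\{f\leq0\}$.

The function $f(x)/t$ has no critical points in a collar $\{0<t\leq t_1\}$. Extend it to a function $E$ on the interior of $W_j$. Choose $b>\max_{t\geq t_1}|E|$, and $t_0\in(0,t_1)$ such that $f$ has no critical values in $[-bt_0,bt_0]$. The set $W=\{t\geq t_0,\ |E|\leq b\}$ is obtained from $W_j$ by removing the part of the collar below the graph $t=\max(t_0,|f|/b)$. Its faces $E^{-1}(\mp b)$ are graphs over $\{\pm f\leq-bt_0\}$, which are deformation retracts of $Y_-$ and of its complement respectively. On the lateral face we have $E=f/t_0$. All hypotheses of (S) hold, and we use it to modify $E$ inside $W$.
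\end{proof}

\subsection{Construction of the Hamiltonian}

Let $\mathcal M=\{z:|\Phi(z)|=1\}$. We call the level sets of $\Phi$ \emph{fibres}. By a partition of unity, the functions in Lemma \ref{lem:f} extend to a smooth invariant function $E$ on $\mathcal M$ which equals $f(x)/t$ for small $t$. Let $C\subset\mathcal M$ consist of the points on the axes and the critical points of the restrictions of $E$ to the fibres. This set is compact and misses the fibres over the $a_j$. It is thus the disjoint union of compact sets $C_j$ lying over the open arcs $A_j$ from $a_{j-1}$ to $a_j$. Note that $w_j\cdot a>0$ for $a\in A_j$.

Over $A_j$, the set $\{z_j=0\}$ avoids the axes and defines a submanifold of $\mathcal M/S^1$ of dimension $4m-2$. The derivative of $E$ along the fibres has $4m-1$ components. By Thom's transversality theorem, a small perturbation of $E$ supported near $C$ ensures that
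\begin{equation}\label{eq:zj}
z_j\neq0\quad\text{on }C_j.
\end{equation}

\begin{lemma}\label{lem:psi}
There is a smooth equivariant flow $\psi_\lambda$ on $\mathcal M$ which maps fibres to fibres, preserves $x$ and $t$ where $t$ is small, and is such that $\psi_\lambda(C)$ converges uniformly to the points on the axes as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
On the part of $\mathcal M$ over $A_j$ where $z_j\neq0$, consider the vector field
\[
\dot z_i=-z_i\quad(i\neq j),\qquad \dot z_j=-z_j+\frac{z_j}{|z_j|^2\,w_j\cdot\Phi}.
\]
It satisfies
\[
\dot\Phi=-2\Phi+\frac{2w_j}{w_j\cdot\Phi},\qquad (|z_j|^2)^{\textstyle\cdot}=-2|z_j|^2+\frac{2}{w_j\cdot\Phi}.
\]
It is therefore tangent to $\mathcal M$ and covers a vector field on $A_j$ which points towards $w_j/|w_j|$. By \eqref{eq:zj}, the forward orbit of $C_j$ has compact closure $\widehat C_j$ in its domain and converges uniformly to the $j$th axis.

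Choose a vector field on the unit circle which agrees with the one just found near each of the disjoint compact sets $\Phi(\widehat C_j)$. Lift it to $\mathcal M$ as follows. Near $\widehat C_j$ use the above formula. For small $t$ use a lift which preserves $x$ and $t$. Elsewhere use any invariant lift, which exists because $\Phi$ is a submersion off the axes. An invariant partition of unity combines these lifts into a complete vector field with the required flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Sufficiency is Theorem \ref{thm:main}, and the case $n=3$ of necessity is Theorem \ref{thm:three}. For $n\geq5$ define
\[
h_0(z)=|\Phi(z)|\,E\big(\psi_{\log|\Phi(z)|}(|\Phi(z)|^{-1/2}z)\big)
\]
where $\Phi(z)\neq0$. For small $t$ this expression equals $|z|^2f(x)$. Hence $h_0$ extends smoothly to $\C^n\setminus\{0\}$, has no critical points on $M_0\setminus\{0\}$, and is $O(|z|^2)$. Outside the closed invariant set
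\[
\mathcal K=\{0\}\cup\big\{z:\ \Phi(z)\neq0,\ |\Phi(z)|^{-1/2}z\in\psi_{-\log|\Phi(z)|}(C)\big\}
\]
the fibres are smooth and the gradient $g_0$ of $h_0$ along them does not vanish. By Lemma \ref{lem:psi}, $z/|z|$ approaches the axes as $z\to0$ in $\mathcal K$.

It remains to smooth $h_0$ at the origin. Given $p\notin\mathcal K$, add to $h_0$ a small invariant function with compact support outside $\mathcal K$, to obtain $h_p$ with $h_p(p)\neq0$ and $\dd h_p(g_0)>0$ outside $\mathcal K$. Choose a smooth nondecreasing function $\vartheta_p$ which vanishes near zero and satisfies $\vartheta_p'(h_p(p))>0$. Then $\vartheta_p\circ h_p$ is smooth on $\C^n$ and vanishes near the origin. Its derivative along $g_0$ is nonnegative outside $\mathcal K$ and positive in a neighbourhood of $p$. Countably many of these neighbourhoods cover $\C^n\setminus\mathcal K$. A sum of the corresponding functions with sufficiently small positive coefficients is a smooth invariant function $h$, flat at the origin, with $\dd h(g_0)>0$ outside $\mathcal K$.

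For the model system with this $h$, every solution of \eqref{eq:model} lies in $\mathcal K$. No mixed family of solutions can therefore accumulate at $(0,0)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AGN} R. Ahmad, M. D. Groves \& D. Nilsson, A resonant Lyapunov centre theorem with an application to doubly periodic travelling hydroelastic waves, arXiv:2307.07194 (2023).

\bibitem{BBM} T. Barbieri, M. Berti \& M. Mazzucchelli, Equivariant critical point theory and bifurcation of $3d$ gravity-capillary Stokes waves, arXiv:2603.27847 (2026).

\bibitem{Ba} T. Bartsch, A generalization of the Weinstein--Moser theorems on periodic orbits of a Hamiltonian system near an equilibrium, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{14} (1997), 691--718.

\bibitem{CN} W. Craig \& D. P. Nicholls, Traveling two and three dimensional capillary gravity water waves, \emph{SIAM J. Math. Anal.} \textbf{32} (2000), 323--359.

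\bibitem{EHM} K. Efstathiou, H. Han{\ss}mann \& A. Marchesiello, Bifurcations and monodromy of the axially symmetric $1:1:-2$ resonance, arXiv:1807.09453 (2018).

\bibitem{FR} E. R. Fadell \& P. H. Rabinowitz, Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems, \emph{Invent. Math.} \textbf{45} (1978), 139--174.

\bibitem{GS} V. Guillemin \& S. Sternberg, Birational equivalence in the symplectic category, \emph{Invent. Math.} \textbf{97} (1989), 485--522.

\bibitem{HH} H. Han{\ss}mann \& I. Hoveijn, The $1:1$ resonance in Hamiltonian systems, arXiv:1704.02733 (2017).

\bibitem{Io} G. Iooss, Gravity and capillary-gravity periodic travelling waves for two superposed fluid layers, one being of infinite depth, \emph{J. Math. Fluid Mech.} \textbf{1} (1999), 24--61.

\bibitem{KN} G. Kempf \& L. Ness, The length of vectors in representation spaces, in \emph{Algebraic Geometry}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

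\bibitem{Ki} H. Kielh\"ofer, \emph{Bifurcation Theory}, 2nd edn, Springer, 2012.

\bibitem{LdM} S. L\'opez de Medrano, Topology of the intersection of quadrics in $\R^n$, in \emph{Algebraic Topology}, Lecture Notes in Math. \textbf{1370}, Springer, 1989, 280--292.

\bibitem{Mi} J. Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem{Mo} J. Moser, Periodic orbits near an equilibrium and a theorem by Alan Weinstein, \emph{Comm. Pure Appl. Math.} \textbf{29} (1976), 727--747.

\bibitem{Ph} A. Phillips, Submersions of open manifolds, \emph{Topology} \textbf{6} (1967), 171--206.

\bibitem{Sm} S. Smale, On the structure of manifolds, \emph{Amer. J. Math.} \textbf{84} (1962), 387--399.

\bibitem{We} A. Weinstein, Normal modes for nonlinear Hamiltonian systems, \emph{Invent. Math.} \textbf{20} (1973), 47--57.

\bibitem{Wh} H. Whitney, The self-intersections of a smooth $n$-manifold in $2n$-space, \emph{Ann. of Math.} \textbf{45} (1944), 220--246.

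\end{thebibliography}

\end{document}
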